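\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\fmaj}{\operatorname{fmaj}}

\title{Log-concavity for alcoved polytopes and $q$-Eulerian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pappe, parking functions counted by the sum of their entries form a log-concave sequence, and B\'ona has extended this to words with bounded order statistics.
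Such words, however, only account for the alcoved polytopes cut out of a single chain.
We prove that the sum of the integer parts of the coordinates has a log-concave distribution on every alcoved polytope, with arbitrary real bounds on the coordinates, and that this distribution grows with the bounds in the likelihood ratio order.
It follows that the $q$-Eulerian numbers of Carlitz and their colored analogues have log-concave coefficients, which settles the MacMahon--Carlitz case of a recent conjecture on $q$-hit numbers.
We also obtain log-concavity of the $q$-hit numbers of all Ferrers boards lying between two consecutive staircases.
The conjecture for arbitrary boards remains open.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================

\subsection{An overview}\label{sec:overview}
B\'ona conjectured in 2000 that the number of parking functions of length $n$ with a given sum of entries is a log-concave function of that sum.
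The conjecture was proved by Pappe \cite{Pap24}, who deduced it from Huh's theorem on $h$-vectors of matroids \cite{Huh15}.
Recently B\'ona \cite[Theorem~1.1]{Bon26} found an elementary proof, which covers all words whose increasing rearrangement obeys prescribed lower and upper bounds.

A second polynomial for which the same question arises is the $q$-Eulerian number of Carlitz \cite{Car75},
\begin{equation}\label{eq:Carlitz}
A_{n,k}(q)=\sum_{w\in S_n,\ \des(w)=k}q^{\maj(w)} .
\end{equation}
It is one of the $q$-hit numbers attached to Ferrers boards by Garsia--Remmel \cite{GR86}, and Haglund \cite{Hag98} showed that these have symmetric and unimodal coefficients.
Log-concavity of the coefficients is conjectured in \cite[Conjecture~5.1(i)]{GDMI26} for a family of $q$-hit numbers indexed by the subsets $S\subseteq\{2,\ldots,n\}$.
The subset $S=\{2,\ldots,n\}$ gives the MacMahon--Carlitz case \eqref{eq:Carlitz}.

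Both questions concern one statistic on one class of polytopes.
Fix $c_{ij}\in\ZZ\cup\{\infty\}$ for $1\le i\neq j\le n$, and for $a,b\in\RR^n$ put
\begin{equation}\label{eq:PZ}
\begin{split}
P(a,b)&=\{\theta\in\RR^n\mid a_i\le\theta_i\le b_i,\ \ \theta_i-\theta_j\le c_{ij}\ \text{ for all } i\ne j\},
\\
Z(a,b)&=\int_{P(a,b)}q^{\fl{\theta_1}+\cdots+\fl{\theta_n}}\,d\theta .
\end{split}
\end{equation}
For integral $a$ and $b$ these are the alcoved polytopes of Lam--Postnikov \cite{LP07}, and $n!\,Z(a,b)$ counts their alcoves by the sum of the integer parts.
A chain $\theta_1\le\cdots\le\theta_n$ yields B\'ona's words, while a hypersimplex yields \eqref{eq:Carlitz}.
Our main result (Theorem~\ref{thm:main}) holds for all $c_{ij}$ and all real bounds:
\begin{equation}\label{eq:summary}
\begin{gathered}
Z(a,b)\ \text{ has log-concave coefficients},
\\
a\le a',\ b\le b'\quad\Longrightarrow\quad Z(a,b)\preceq Z(a',b').
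\end{gathered}
\end{equation}
Here vectors are compared coordinatewise and $\preceq$ is the likelihood ratio order (see Definition~\ref{def:order}).

The outline of the proof is due to B\'ona \cite{Bon26}: log-concavity and a comparison in the order $\preceq$ are proved by a simultaneous induction, and log-concavity is extracted from the behavior of boundary terms.
Comparisons of this kind go back to Efron \cite{Efr65} and Karlin \cite{Kar68}.
B\'ona's induction splits a word into its small and its large letters, which can then be chosen independently.
No such splitting is available once there are constraints like $\theta_i-\theta_j\le 1$.
We instead slice the polytope along one coordinate, which is the reason for allowing real bounds.
The new ingredient is Lemma~\ref{lem:density}, which describes the total density of the fractional parts around the circle $\RR/\ZZ$.

As an application, the polynomials \eqref{eq:Carlitz} have log-concave coefficients, and the joint distribution of $\des$ and $\maj$ is totally positive of order two (Corollary~\ref{cor:Carlitz}).
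Both facts persist for colored permutations, and with arbitrary bounds on the numbers of descents in final segments (Theorem~\ref{thm:colored}).
A separate induction proves log-concavity of the $q$-hit numbers of every board obtained from a staircase by adding cells on the next diagonal (Corollary~\ref{cor:hit}).
This includes the distribution of $\maj$ over the permutations with a given number of descents and a given first letter.

We do not prove \cite[Conjecture~5.1(i)]{GDMI26} in full.
For the remaining Ferrers boards the question is still open, and Remark~\ref{rmk:limit} locates the step at which our argument stops.

\subsection{Organization}
Section~\ref{sec:order} collects the properties of the likelihood ratio order that we need.

In Section~\ref{sec:alc} we study the slices of $P(a,b)$ and prove \eqref{eq:summary}.

Section~\ref{sec:hit} treats the $q$-hit numbers of boards between two staircases. It does not depend on Section~\ref{sec:alc}.

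Section~\ref{sec:appl} contains the applications to permutations and words.

%=============================================
\section{The likelihood ratio order}\label{sec:order}
%=============================================

In this section a \emph{polynomial} is a Laurent polynomial in $q$ with nonnegative real coefficients.
We write $A_k$ for the coefficient of $q^k$ in $A$.

\begin{defn}\label{def:order}
For polynomials $A$ and $B$ we write $A\preceq B$ if
\begin{equation}\label{eq:order}
A_lB_k\le A_kB_l\qquad\text{for all }k<l .
\end{equation}
We call $A$ \emph{log-concave} if $A\preceq qA$.
\end{defn}

The condition $A\preceq qA$ reads $A_{k-1}A_l\le A_kA_{l-1}$ for $k<l$.
It is therefore equivalent to the usual requirement that $A_k^2\ge A_{k-1}A_{k+1}$ for all $k$ and that the coefficients have no internal zeros.

The following facts are immediate from \eqref{eq:order}, and we use them without comment.
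The relation $A\preceq B$ holds if $A=0$, $B=0$ or $A=B$.
It survives sums, integrals and coefficientwise limits in either argument.
It is preserved when both sides are multiplied by the same power of $q$, and it is reversed by the substitution $q\mapsto q^{-1}$.

\begin{lemma}[{cf.\ \cite[Lemma~3.1]{Bon26}}]\label{lem:order}
Let $A,B,C$ be polynomials.
\begin{enumerate}[(a)]
\item If $A\preceq B\preceq C$ and $B\neq0$, then $A\preceq C$.
\item If $A\preceq B$ and $B$ is log-concave, then $q^iA\preceq q^jB$ for all integers $i\le j$.
\item If $A$ and $B$ are nonzero and $A\preceq B\preceq qA$, then $A$ and $B$ are log-concave.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $k<l$. We may assume $A_lC_k>0$.
We first check that $B_t>0$ for some $t\ge k$.
Otherwise $B_t>0$ for some $t<k$, and then $0<A_lB_t\le A_tB_l$ forces $B_l>0$, a contradiction.
If $t>k$, then $0<B_tC_k\le B_kC_t$. Hence $B_k>0$ in all cases, and we can cancel it from
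\[
A_lB_kC_k\le A_kB_lC_k\le A_kB_kC_l .
\]
Part (b) is trivial if $B=0$. Otherwise apply (a) along the chain $q^iA\preceq q^iB\preceq q^{i+1}B\preceq\cdots\preceq q^jB$.
For (c), apply (a) to $A\preceq B\preceq qA$ and to $B\preceq qA\preceq qB$.
\end{proof}

%=============================================
\section{Integer parts in alcoved polytopes}\label{sec:alc}
%=============================================

We keep the notation \eqref{eq:PZ}, with the convention $Z=1$ for $n=0$.
The coefficients of $Z(a,b)$ are volumes, and they depend continuously on $(a,b)$.
Consider the following two statements, each asserted for all choices of $(c_{ij})$ in dimension $n$:
\begin{enumerate}
\item[$(\mathrm{L}_n)$] $Z(a,b)$ is log-concave for all $a,b\in\RR^n$;
\item[$(\mathrm{M}_n)$] $Z(a,b)\preceq Z(a',b')$ whenever $a\le a'$ and $b\le b'$.
\end{enumerate}
Both hold for $n=0$. From now on let $n\ge1$.

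%=============================================
\subsection{Slices}
%=============================================
Fix an index $i$ and a real number $s$.
After substituting $\theta_i=s$, the inequalities involving the other coordinates become
\begin{equation}\label{eq:slice}
\max(a_j,\,s-c_{ij})\le\theta_j\le\min(b_j,\,s+c_{ji}),
\qquad
\theta_j-\theta_h\le c_{jh}
\qquad(j,h\neq i,\ j\ne h).
\end{equation}
This is again a system of the form \eqref{eq:PZ}, now in dimension $n-1$.

\begin{defn}
Let $Y_i(s)$ be the polynomial \eqref{eq:PZ} of the system \eqref{eq:slice}.
The \emph{$i$th slice} at $s$ is
\[
Z_i(s)=q^{\fl{s}}\,Y_i(s).
\]
\end{defn}

The polynomial $Y_i(s)$ is continuous in $s$ and does not involve $a_i$ or $b_i$.
By Fubini's theorem,
\begin{equation}\label{eq:Fubini}
Z(a,b)=\int_{a_i}^{b_i}Z_i(s)\,ds\qquad\text{if }a_i\le b_i .
\end{equation}

\begin{lemma}[Slices are ordered]\label{lem:slices}
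Assume $(\mathrm{L}_{n-1})$ and $(\mathrm{M}_{n-1})$.
Then $Z_i(s)\preceq Z_i(s')$ for $s\le s'$.
In particular, if $a_i\le b_i$, then
\begin{equation}\label{eq:ends}
Z_i(a_i)\preceq Z(a,b)\preceq Z_i(b_i).
\end{equation}
\end{lemma}

\begin{proof}
All bounds on the coordinates in \eqref{eq:slice} are nondecreasing functions of $s$, so $Y_i(s)\preceq Y_i(s')$ by $(\mathrm{M}_{n-1})$.
Moreover $Y_i(s')$ is log-concave by $(\mathrm{L}_{n-1})$, and $\fl{s}\le\fl{s'}$.
The first claim now follows from Lemma~\ref{lem:order}(b).
Integrating it by means of \eqref{eq:Fubini} gives \eqref{eq:ends}.
\end{proof}

\begin{prop}\label{prop:M}
The statements $(\mathrm{L}_{n-1})$ and $(\mathrm{M}_{n-1})$ imply $(\mathrm{M}_n)$.
\end{prop}

\begin{proof}
We may assume that $Z(a,b)$ and $Z(a',b')$ are nonzero.
Pass from $(a,b)$ to $(a,b')$ by raising one upper bound at a time, and then from $(a,b')$ to $(a',b')$ by raising one lower bound at a time.
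Each intermediate polytope contains $P(a,b)$ or $P(a',b')$, so its polynomial is nonzero.
By Lemma~\ref{lem:order}(a) it is enough to treat a single step.

Let $Z$ and $Z'$ be the polynomials before and after the step.
If $b_i$ is raised to $b_i'$, then $Z'=Z+R$ with $R=\int_{b_i}^{b_i'}Z_i(s)\,ds$.
Lemma~\ref{lem:slices} and \eqref{eq:Fubini} give $Z\preceq R$, and so $Z\preceq Z'$.
If $a_i$ is raised to $a_i'$, then $Z=R+Z'$ with $R=\int_{a_i}^{a_i'}Z_i(s)\,ds$.
In the same way $R\preceq Z'$, and so $Z\preceq Z'$.
\end{proof}

%=============================================
\subsection{The density of the fractional parts}
%=============================================
We say that $(a,b)$ is \emph{generic} if the fractional parts of the $2n$ numbers $a_i,b_i$ are distinct and nonzero.
In this subsection $(a,b)$ is generic and $a_i<b_i$ for all $i$.
List these fractional parts as $t_1<\cdots<t_{2n}$, put $t_0=0$ and $t_{2n+1}=1$, and let $J_p$ be the open interval $(t_p,t_{p+1})$ for $0\le p\le 2n$.

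\begin{defn}
For $0<t<1$, set
\begin{equation}\label{eq:D}
D(t)=\sum_{i=1}^n\ \sum_{\substack{s\in t+\ZZ\\ a_i\le s\le b_i}}Z_i(s).
\end{equation}
\end{defn}

Thus $D(t)$ measures the points of $P(a,b)$ having some coordinate with fractional part $t$.
The next lemma is the only place where the integrality of the $c_{ij}$ enters.

\begin{lemma}[Density lemma]\label{lem:density}
The function $D$ takes a constant value $D^{(p)}$ on each interval $J_p$. Furthermore:
\begin{enumerate}[(a)]
\item $\sum_{p=0}^{2n}|J_p|\,D^{(p)}=n\,Z(a,b)$.
\item For $1\le p\le 2n$,
\[
D^{(p)}-D^{(p-1)}=
\begin{cases}
\phantom{-}Z_i(a_i)&\text{if $t_p$ is the fractional part of $a_i$},\\
-Z_i(b_i)&\text{if $t_p$ is the fractional part of $b_i$}.
\end{cases}
\]
\item $D^{(0)}=q\,D^{(2n)}$.
\item If $Z(a,b)$ has at least two nonzero coefficients, then $D^{(2n)}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{cell} we mean a nonempty subset of $\RR^n$ obtained by prescribing three data: the integer part of each coordinate, the interval $J_p$ containing the fractional part of each coordinate, and a strict total order on the $n$ fractional parts.
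The first two data decide whether $a_i\le\theta_i\le b_i$.
Since $c_{ij}\in\ZZ\cup\{\infty\}$, the first and the third decide whether $\theta_i-\theta_j\le c_{ij}$.
So every cell is contained in $P(a,b)$ or disjoint from it, and $\sum_i\fl{\theta_i}$ is constant on each cell.

Let $t\in J_p$ and $s\in t+\ZZ$.
The cells cover the hyperplane $\theta_i=s$ up to a set of $(n-1)$-dimensional measure zero.
Hence $D(t)$ is a sum of contributions of the finitely many cells contained in $P(a,b)$.
Take such a cell, and suppose that $m_h$ of its fractional parts lie in $J_h$ for each $h$.
If $m_p=0$, it contributes nothing.
Otherwise, let the $j$th smallest of its fractional parts in $J_p$ be equal to $t$, and sum over $j$.
The coefficient of the monomial contributed by the cell is then
\[
\prod_{h\neq p}\frac{|J_h|^{m_h}}{m_h!}\cdot
\sum_{j=1}^{m_p}\frac{(t-t_p)^{j-1}}{(j-1)!}\,\frac{(t_{p+1}-t)^{m_p-j}}{(m_p-j)!}
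=
\prod_{h\neq p}\frac{|J_h|^{m_h}}{m_h!}\cdot\frac{|J_p|^{m_p-1}}{(m_p-1)!}.
\]
This does not depend on $t$, so $D$ is constant on $J_p$.

Part (a) follows by integrating \eqref{eq:D} over $(0,1)$ and using \eqref{eq:Fubini} for each $i$.

For (b), recall that every slice is continuous at non-integral $s$.
As $t$ increases past $t_p$, genericity shows that exactly one term enters or leaves the sum \eqref{eq:D}.
Either the term with $s=a_i$ enters, or the term with $s=b_i$ leaves.

For (c), let $t\downarrow0$ and $t\uparrow1$ in \eqref{eq:D}.
No bound is an integer and each $Y_i$ is continuous, so
\begin{equation}\label{eq:D0}
D^{(0)}=\sum_{i}\sum_{\substack{m\in\ZZ\\ a_i<m<b_i}}q^{m}\,Y_i(m),
\qquad
D^{(2n)}=\sum_{i}\sum_{\substack{m\in\ZZ\\ a_i<m<b_i}}q^{m-1}\,Y_i(m).
\end{equation}

Under the hypothesis of (d), some $\fl{\theta_i}$ takes two different values on the interior of $P(a,b)$.
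The interior is convex, so it contains a point at which $\theta_i$ is an integer $m$.
Then $a_i<m<b_i$ and $Y_i(m)\ne0$, and (d) follows from \eqref{eq:D0}.
\end{proof}

\begin{ex}
Let $n=1$ and $P(a,b)=[\frac12,\frac73]$, so that $Z(a,b)=\frac12+q+\frac13q^2$.
Here $t_1=\frac13$ and $t_2=\frac12$, and
\[
D^{(0)}=q+q^2,\qquad D^{(1)}=q,\qquad D^{(2)}=1+q .
\]
The two jumps are $-Z_1(\frac73)=-q^2$ and $Z_1(\frac12)=1$.
Note that $D^{(2)}\preceq Z(a,b)\preceq D^{(0)}=qD^{(2)}$.
The next proof shows that this always happens.
\end{ex}

%=============================================
\subsection{The main theorem}
%=============================================

\begin{prop}\label{prop:L}
The statements $(\mathrm{L}_{n-1})$ and $(\mathrm{M}_{n-1})$ imply $(\mathrm{L}_n)$.
\end{prop}

\begin{proof}
Generic pairs $(a,b)$ are dense and log-concavity is preserved under limits, so we may take $(a,b)$ generic.
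Write $Z=Z(a,b)$.
We may assume that $Z$ has at least two nonzero coefficients, and then $a_i<b_i$ for all $i$.

Fix integers $k<l$ and define a linear form on Laurent polynomials by
\[
\delta(A)=Z_kA_l-Z_lA_k ,
\]
where the subscripts $k$ and $l$ denote coefficients.
By \eqref{eq:ends} we have $\delta(Z_i(a_i))\le0$ and $\delta(Z_i(b_i))\ge0$ for every slice index $i$.
Lemma~\ref{lem:density}(b) therefore gives
\[
\delta(D^{(0)})\ge\delta(D^{(1)})\ge\cdots\ge\delta(D^{(2n)}).
\]
By Lemma~\ref{lem:density}(a), the average of these numbers with the positive weights $|J_p|$ equals $n\,\delta(Z)=0$.
Hence $\delta(D^{(0)})\ge0\ge\delta(D^{(2n)})$.
As $k<l$ were arbitrary, Lemma~\ref{lem:density}(c) yields
\[
D^{(2n)}\preceq Z\preceq D^{(0)}=q\,D^{(2n)} .
\]
Since $D^{(2n)}\ne0$ by Lemma~\ref{lem:density}(d), the polynomial $Z$ is log-concave by Lemma~\ref{lem:order}(c).
\end{proof}

\begin{thm}[Log-concavity of the sum of the integer parts]\label{thm:main}
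Let $c_{ij}\in\ZZ\cup\{\infty\}$ for $1\le i\ne j\le n$, and let $Z$ be given by \eqref{eq:PZ}.
\begin{enumerate}[(a)]
\item For all $a,b\in\RR^n$, the polynomial $Z(a,b)$ is log-concave.
\item If $a\le a'$ and $b\le b'$, then $Z(a,b)\preceq Z(a',b')$.
\end{enumerate}
\end{thm}

\begin{proof}
Use induction on $n$, with Propositions~\ref{prop:M} and~\ref{prop:L} as the inductive step.
\end{proof}

\begin{ex}
The $c_{ij}$ cannot be arbitrary real numbers.
For $0<\varepsilon<1$, the polygon given by $0\le\theta_1,\theta_2\le2$ and $|\theta_1-\theta_2|\le\varepsilon$ has
\[
Z=(2\varepsilon-\varepsilon^2)+\varepsilon^2q+(2\varepsilon-\varepsilon^2)q^2 ,
\]
which is not log-concave.
Nor can volume be replaced by the number of lattice points.
The lattice points of $0\le\theta_1\le\theta_2\le2$, counted by coordinate sum, give $1+q+2q^2+q^3+q^4$.
\end{ex}

%=============================================
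\section{Boards between two staircases}\label{sec:hit}
%=============================================

%=============================================
\subsection{The polynomials $\Phi_{n,\rho}$}
%=============================================
Write $[m]=(1-q^m)/(1-q)$ and $(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$.
Let $B$ be the Ferrers board with column heights $0\le h_1\le\cdots\le h_n\le n$.
Following \cite{GR86,Hag98}, we define its $q$-hit numbers $H_k(B;q)$ by
\begin{equation}\label{eq:GR}
\sum_{k}H_{n-k}(B;q)\,x^k=(x;q)_{n+1}\sum_{j\ge0}x^j\prod_{i=1}^n[\,j+h_i-i+1\,].
\end{equation}
Other conventions in the literature differ by a power of $q$ or by $q\mapsto q^{-1}$, and neither affects log-concavity.

We are interested in the boards with $h_i\in\{i-1,i\}$ for all $i$.
Their $q$-hit numbers can be arranged in a single sequence.

\begin{defn}\label{def:Phi}
Let $n\ge1$ and $\rho\in\ZZ$.
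Put $f_{n,\rho}=0$ for $\rho<0$, and
\[
f_{n,sn+r}=[s]^{n-r}[s+1]^r\qquad(s\ge0,\ 0\le r\le n).
\]
The two descriptions of a positive multiple of $n$ give the same value.
With $\epsilon_{n,j}$ denoting the coefficient of $x^j$ in $(x;q)_{n+1}$, set
\[
\Phi_{n,\rho}=\sum_{j=0}^{n+1}\epsilon_{n,j}\,f_{n,\rho-jn}.
\]
\end{defn}

Note that $f_{n,\rho}=0$ for all $\rho<n$.
Suppose that $h_i=i$ for exactly $r$ indices and $h_i=i-1$ for the others.
Then the product in \eqref{eq:GR} is $f_{n,jn+r}$, and hence
\begin{equation}\label{eq:HPhi}
H_{n-k}(B;q)=\Phi_{n,kn+r}.
\end{equation}

\begin{lemma}\label{lem:rec}
\begin{enumerate}[(a)]
\item We have $\Phi_{1,1}=1$, and $\Phi_{1,\rho}=0$ for $\rho\ne1$.
\item We have $\Phi_{n,\rho}(q^{-1})=q^{n-\rho}\,\Phi_{n,\rho}(q)$.
\item Let $n\ge2$, and put $\pi(\sigma)=\sigma-\fl{\sigma/n}$ for $\sigma\in\ZZ$. Then
\begin{equation}\label{eq:rec}
\Phi_{n,\rho}=\sum_{i=0}^{n-1}q^i\,\Phi_{n-1,\,\pi(\rho-1-i)} .
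\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the identity $\sum_{j\ge0}[j]x^j=x/(x;q)_2$.
Part (b), which is a case of the symmetry in \cite{Hag98}, follows from
\[
f_{n,\rho}(q^{-1})=q^{n-\rho}f_{n,\rho}(q),
\qquad
\epsilon_{n,j}(q^{-1})=q^{-nj}\epsilon_{n,j}(q).
\]
For (c), we first show that
\begin{equation}\label{eq:tele}
f_{n,\rho}-q^nf_{n,\rho-n}=\sum_{i=0}^{n-1}q^i\,f_{n-1,\,\pi(\rho-1-i)}\qquad(\rho\in\ZZ).
\end{equation}
If $\rho<n$, then $\pi(\rho-1-i)\le n-2$, and both sides vanish.
Otherwise write $\rho=sn+r$ with $s\ge1$ and $0\le r<n$.
List the factors of $f_{n,\rho}$ as $[m_0],\ldots,[m_{n-1}]$, with the $r$ factors $[s+1]$ first.
Since $[m]-q[m-1]=1$, the left side of \eqref{eq:tele} telescopes to
\[
\sum_{i=0}^{n-1}q^i\prod_{h<i}[m_h-1]\prod_{h>i}[m_h].
\]
For $i<r$, the product in the $i$th term is
\[
[s]^{n-r+i}[s+1]^{r-1-i}=f_{n-1,\,s(n-1)+r-1-i}.
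\]
For $i\ge r$, it is
\[
[s-1]^{i-r}[s]^{n-1-(i-r)}=f_{n-1,\,s(n-1)-(i-r)}.
\]
In both cases the second subscript equals $\pi(\rho-1-i)$, which proves \eqref{eq:tele}.

Now replace $\rho$ by $\rho-jn$ in \eqref{eq:tele}, multiply by $\epsilon_{n-1,j}$, and sum over $j$.
The left side becomes $\Phi_{n,\rho}$, because $(x;q)_{n+1}=(x;q)_n(1-xq^n)$.
The right side becomes that of \eqref{eq:rec}, because $\pi(\sigma-jn)=\pi(\sigma)-j(n-1)$.
\end{proof}

\begin{ex}
For $n=2$ the nonzero polynomials are $\Phi_{2,2}=1$, $\Phi_{2,3}=1+q$ and $\Phi_{2,4}=q$.
For $n=3$ and $\rho=3,\ldots,9$, the recursion \eqref{eq:rec} gives
\[
1,\quad 1+q,\quad 1+2q+q^2,\quad 2q+2q^2,\quad q+2q^2+q^3,\quad q^2+q^3,\quad q^3 .
\]
\end{ex}

%=============================================
\subsection{Log-concavity}
%=============================================

\begin{thm}[Comparison of consecutive $q$-hit numbers]\label{thm:Phi}
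For $n\ge1$, the polynomial $\Phi_{n,\rho}$ has nonnegative coefficients, and it is nonzero exactly when $n\le\rho\le n^2$.
It is log-concave, and
\begin{equation}\label{eq:sandwich}
\Phi_{n,\rho}\preceq\Phi_{n,\rho+1}\preceq q\,\Phi_{n,\rho}\qquad(\rho\in\ZZ).
\end{equation}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being Lemma~\ref{lem:rec}(a).
Let $n\ge2$.
The function $\pi$ is nondecreasing with steps $0$ or $1$, and $n-1\le\pi(\sigma)\le(n-1)^2$ holds exactly when $n-1\le\sigma\le n(n-1)$.
So the first assertion follows from \eqref{eq:rec}.

Fix $\rho$ and put $T_i=q^i\,\Phi_{n-1,\pi(\rho-i)}$ for $0\le i\le n$.
By \eqref{eq:rec},
\begin{equation}\label{eq:window}
\Phi_{n,\rho+1}=T_0+\cdots+T_{n-1},
\qquad
q\,\Phi_{n,\rho}=T_1+\cdots+T_n .
\end{equation}
We have $T_i\preceq T_{i+1}$ for each $i$.
Indeed, if $\pi(\rho-i)=\pi(\rho-i-1)$, this is log-concavity for $n-1$.
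Otherwise it is the second relation in \eqref{eq:sandwich} for $n-1$.
The indices $i$ with $T_i\ne0$ form an interval, so Lemma~\ref{lem:order}(a) gives $T_i\preceq T_j$ for all $i<j$.

Put $M=T_1+\cdots+T_{n-1}$.
Then $T_0\preceq M$, $M\preceq T_n$ and $T_0\preceq T_n$, and therefore $T_0+M\preceq M+T_n$.
By \eqref{eq:window} this says that $\Phi_{n,\rho+1}\preceq q\,\Phi_{n,\rho}$.
Substituting $q\mapsto q^{-1}$ reverses the relation, and by Lemma~\ref{lem:rec}(b) we obtain
\[
q^{n-\rho-1}\,\Phi_{n,\rho}\preceq q^{n-\rho-1}\,\Phi_{n,\rho+1}.
\]
This proves \eqref{eq:sandwich}.
Finally, since $n<n^2$, every nonzero $\Phi_{n,\rho}$ has a nonzero neighbor in the sequence.
It is thus log-concave by Lemma~\ref{lem:order}(c).
\end{proof}

In view of \eqref{eq:HPhi}, we have proved the following.

\begin{cor}\label{cor:hit}
If the column heights of a Ferrers board $B$ satisfy $i-1\le h_i\le i$ for $1\le i\le n$, then all $q$-hit numbers of $B$ are log-concave.
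\end{cor}

\begin{rmk}\label{rmk:limit}
The telescoping in \eqref{eq:tele} can be carried out for any board.
When the numbers $h_i-i$ take at most two adjacent values, the sums for two neighboring boards are consecutive windows \eqref{eq:window} in one $\preceq$-increasing chain.
We do not know such a chain for the other boards.
\end{rmk}

%=============================================
\section{Applications}\label{sec:appl}
%=============================================

%=============================================
\subsection{Euler--Mahonian distributions}
%=============================================
Fix $r\ge1$.
An \emph{$r$-colored permutation} is a pair $g=(w,\gamma)$ with $w\in S_n$ and $\gamma\in\{0,\ldots,r-1\}^n$.
Its descent set is
\[
\Des(g)=\{1\le j<n\mid \gamma_j<\gamma_{j+1},\ \text{or }\gamma_j=\gamma_{j+1}\text{ and }w_j>w_{j+1}\}.
\]
For $1\le i\le n$, put
\[
d_i(g)=r\cdot\#\{j\in\Des(g)\mid j\ge i\}+\gamma_i,
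\qquad
\fmaj(g)=\sum_{i=1}^nd_i(g).
\]
Then $d_1$ is the flag descent number and $\fmaj$ is the flag major index (cf.\ \cite{AR01,ABR05}).
For $r=1$ they are $\des$ and $\maj$.
Given $\ell,u\in\ZZ^n$, let
\[
E(\ell,u)=\sum_{g}q^{\fmaj(g)},
\]
where the sum is over all $g$ with $\ell_i\le d_i(g)\le u_i$ for every $i$.

\begin{thm}[Log-concavity of the flag major index]\label{thm:colored}
The polynomial $E(\ell,u)$ is log-concave.
If $\ell\le\ell'$ and $u\le u'$, then $E(\ell,u)\preceq E(\ell',u')$.
\end{thm}

\begin{proof}
We use the colored form of Stanley's map for the hypersimplex \cite{Sta77}.
Let
\[
\Pi=\{\theta\in\RR^n\mid 0\le\theta_n<r,\ \ 0\le\theta_j-\theta_{j+1}<r\ \text{ for }1\le j<n\}.
\]
Reducing all coordinates modulo $r$ is a volume preserving bijection $\Pi\to[0,r)^n$, $\theta\mapsto y$.
Its inverse is given by
\[
\theta_i=y_i+r\cdot\#\{j\mid i\le j<n,\ y_j<y_{j+1}\}.
\]
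Write $y_i=\gamma_i+x_i$ with $\gamma_i\in\ZZ$ and $0\le x_i<1$.
For almost all $y$ the $x_i$ are distinct, and we define $w\in S_n$ by requiring that $w_i>w_j$ if and only if $x_i<x_j$.
Each $g=(w,\gamma)$ arises from a set of volume $1/n!$.
Moreover $y_j<y_{j+1}$ if and only if $j\in\Des(g)$, so that $\fl{\theta_i}=d_i(g)$.

It follows that $E(\ell,u)=n!\,Z(a,b)$, where
\[
c_{j,j+1}=r,\qquad c_{j+1,j}=0,\qquad c_{ij}=\infty\ \text{ otherwise},
\]
and
\[
a_i=\max(\ell_i,0),\qquad b_i=u_i+1\ \ (i<n),\qquad b_n=\min(u_n+1,r).
\]
These bounds are nondecreasing in $(\ell,u)$, so both assertions follow from Theorem~\ref{thm:main}.
\end{proof}

Take $r=1$ and $\ell_1=u_1=k$, and let $\ell_i=0$ and $u_i=n$ for $i>1$.
We obtain the MacMahon--Carlitz case of \cite[Conjecture~5.1(i)]{GDMI26}, together with a comparison between different numbers of descents.

\begin{cor}\label{cor:Carlitz}
Let $A(k,m)$ be the number of $w\in S_n$ with $\des(w)=k$ and $\maj(w)=m$.
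Then $A_{n,k}(q)=\sum_mA(k,m)q^m$ is log-concave, and
\[
A(k,m)\,A(k',m')\ge A(k,m')\,A(k',m)\qquad\text{for }k<k',\ m<m'.
\]
\end{cor}

\begin{ex}
For $n=5$ we have
\[
A_{5,1}=4q+9q^2+9q^3+4q^4,\qquad A_{5,2}=6q^3+16q^4+22q^5+16q^6+6q^7 .
\]
The only nontrivial inequality between these two polynomials in Corollary~\ref{cor:Carlitz} is $9\cdot16\ge4\cdot6$.
\end{ex}

%=============================================
\subsection{Permutations with a given first letter}
%=============================================
For $1\le j\le n$ and $k\in\ZZ$, let $F_n(k,j)$ be the sum of $q^{\maj(w)}$ over all $w\in S_n$ with $\des(w)=k$ and $w_1=j$.

\begin{prop}
For $n\ge1$ we have $F_{n+1}(k,j)=q^k\,\Phi_{n,(k+1)n+1-j}$.
In particular, $F_{n+1}(k,j)$ is log-concave.
\end{prop}

\begin{proof}
For $n=1$ the nonzero values on either side are $F_2(0,1)=1$ and $F_2(1,2)=q$.
Let $n\ge2$.
Deleting the first letter of a permutation with $k$ descents and standardizing the rest lowers $\maj$ by $k$. Hence
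\begin{equation}\label{eq:first}
F_{n+1}(k,j)=q^k\Big(\sum_{i=j}^{n}F_n(k,i)+\sum_{i=1}^{j-1}F_n(k-1,i)\Big).
\end{equation}
On the other hand, substituting $q\mapsto q^{-1}$ in \eqref{eq:rec} and using Lemma~\ref{lem:rec}(b) gives
\begin{equation}\label{eq:mirror}
\Phi_{n,\rho}=\sum_{\sigma=\rho-n}^{\rho-1}q^{\fl{\sigma/n}}\,\Phi_{n-1,\pi(\sigma)} .
\end{equation}
Write $\sigma=k'n+n-i$ with $1\le i\le n$.
Then $\fl{\sigma/n}=k'$ and $\pi(\sigma)=(k'+1)(n-1)+1-i$, so by induction the summand in \eqref{eq:mirror} is $F_n(k',i)$.
For $\rho=(k+1)n+1-j$, the range of $\sigma$ consists of the pairs $(k,i)$ with $i\ge j$ and the pairs $(k-1,i)$ with $i<j$.
Comparing with \eqref{eq:first} proves the formula, and log-concavity follows from Theorem~\ref{thm:Phi}.
\end{proof}

%=============================================
\subsection{Words and linear extensions}
%=============================================
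We close by noting that Theorem~\ref{thm:main} contains two known inequalities.

First, take the chain $\theta_1\le\cdots\le\theta_n$ with integer bounds $a_i=\ell_i$ and $b_i=u_i+1$.
Then $n!\,Z(a,b)$ counts, by the sum of their letters, the words whose $i$th smallest letter lies in $[\ell_i,u_i]$ for all $i$.
So Theorem~\ref{thm:main}(a) specializes to \cite[Theorem~1.1]{Bon26}, and hence to Pappe's theorem on parking functions.

Second, let $v$ be an element of a poset with $n+1$ elements, and let $N_k$ be the number of linear extensions in which exactly $k$ elements come after $v$.
The order preserving maps $\theta$ from the poset to $[0,2]$ with $\theta_v=1$ form a polytope of the form \eqref{eq:PZ} in the other $n$ coordinates, and
\[
Z=\sum_{k}\frac{N_k}{k!\,(n-k)!}\,q^k .
\]
Adjoin a chain of $m$ elements below the poset and another one above it.
Up to a power of $q$, this only replaces the denominator by $(k+m)!\,(n-k+m)!$.
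Applying Theorem~\ref{thm:main}(a) and letting $m\to\infty$ gives $N_k^2\ge N_{k-1}N_{k+1}$.
This is Stanley's inequality, which was proved in \cite{Sta81} by means of the Alexandrov--Fenchel inequality.

%=============================================
\end{document}
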